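\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hh}{h^{\mathrm{hom}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{A Classification of the Convex Bodies with a\\ Helly Theorem for Multiple Piercing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $d,n\geq 2$, the convex bodies in $\R^d$ whose translates
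have a finite Helly number for piercing by $n$ points. This settles a problem
that goes back to Danzer and Gr\"unbaum (1982). For two points these bodies are,
up to affine equivalence, the products of a cube with a parallelogram cut by a
half-plane. For three points only the parallelogram remains, and for four or
more points there are none. The answer for homothets is the same.
The positive part rests on a set of $O(d^2)$ extremal witnesses. The negative
part rests on a criterion that produces arbitrarily large obstructions from
translates that can slide against each other.
As a corollary, the two-centre radius in a finite-dimensional normed space is
determined by boundedly many points only for the maximum norm.
\end{abstract}

\section{Introduction}

A family of sets is \emph{$n$-pierceable} if some set of at most $n$ points meets
all its members. By Helly's theorem, $1$-pierceability of a finite family of
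convex sets in $\R^d$ can be tested on subfamilies of size $d+1$. For $n\geq 2$
there is no such bound in general, and one has to ask which restricted classes
of convex sets admit one; see~\cite{Eckhoff} for background.

Danzer and Gr\"unbaum~\cite{DG} answered this question for axis-parallel boxes.
For $d,n\geq 2$ the Helly number is $3d$ if $n=2$ and $d$ is odd, $3d-1$ if $n=2$
and $d$ is even, $16$ if $(d,n)=(2,3)$, and infinite otherwise. They also raised
the problem for copies of a single convex body, and conjectured that a finite
Helly number for two points is characteristic of polytopes.\footnote{We
paraphrase the conjecture. By Theorem~\ref{main} it makes no difference whether
it is read for translates or for homothets.}
Katchalski and Nashtir~\cite{KN} found that the number is $9$ for homothetic
triangles, but infinite for translates of a symmetric hexagon. So being a
polytope is not sufficient. Related algorithms and Helly-type statements are due
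to Katz and Nielsen~\cite{KatzNielsen} and to Sharir and
Welzl~\cite{SharirWelzl}. To our knowledge no characterisation was known, even in
the plane, and parallelotopes and triangles were the only positive examples.

We give the characterisation in every dimension and for every number of points.
For two points in the plane, the Helly number is finite precisely for triangles,
trapezoids, parallelograms, and parallelograms with one corner cut off. In higher
dimensions it is finite precisely for the products of these polygons with
parallelotopes, which we call \emph{bevelled boxes}. In particular the necessity
half of the conjecture is true, while sufficiency already fails for tetrahedra and
for all quadrilaterals without parallel sides. For more than two points the only
finite case is that of the parallelogram with three points.

The main technical novelty is a local criterion for an infinite Helly number.
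We view piercing as the covering of a point set by $n$ translates. Suppose that
these translates are arranged in a cycle, and that each of them can advance
towards one neighbour only by retreating from the other. Then arbitrarily large
minimal obstructions can be placed near the points where their boundaries cross.
The criterion is phrased in terms of minimal positive dependencies among normals.
These also govern the case $n=1$, by Boltyanski's theory of the Helly dimension
(see~\cite{BMS}).

After proving the upper bound for bevelled boxes, we apply the criterion three
times. The first application excludes all bodies with infinitely many normals,
with no assumption on the regularity of the boundary. The second compares each
facet of a polytope with the face opposite to it, and forces the product
structure of a bevelled box. Finally, three explicit configurations deal with
$n\geq 3$.

\section{Helly numbers and circuits}

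Throughout, $d\geq 2$ and $K\subseteq\R^d$ is a \emph{convex body}, that is, a
compact convex set with non-empty interior.

\begin{definition}[Helly numbers]\mbox{}\\
Let $h_n(K)$ be the least $h$ such that a finite family of translates of $K$ is
$n$-pierceable whenever all its subfamilies of size at most $h$ are. Put
$h_n(K)=\infty$ if there is no such $h$. The number $\hh_n(K)$ is defined in the
same way for positive homothets of $K$.
\end{definition}

Both numbers are affine invariants, and $h_n(K)\leq\hh_n(K)$. We have $c\in K-x$
if, and only if, $x\in K-c$. So $h_n(K)=\infty$ means that for every $h$ some
finite set $X$ cannot be covered by $n$ translates of $K$, although any $h$ of
its points can.

\begin{observation}\label{mono}
If $h_n(K)=\infty$, then $h_{n+1}(K)=\infty$, and $h_n(K\times K')=\infty$ for
every convex body $K'$.
\end{observation}

For the first claim add a distant point to $X$; for the second use $X\times\{0\}$.

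A boundary point of $K$ is \emph{regular} if it has a unique supporting
hyperplane. Regular points are dense in $\partial K$, and $K$ is the intersection
of their supporting half-spaces~\cite{Schneider}. We write $N=N(K)$ for the set
of outer normals at regular points. Normals are identified with their positive
multiples and rescaled when convenient. The set $N$ is finite exactly if $K$ is a
polytope.

We write $\cone U$ for the set of non-negative combinations of $U$, and say that
$U$ \emph{positively spans} a space if this cone is the whole space.

\begin{definition}[circuits]\mbox{}\\
A \emph{circuit} is a minimal linearly dependent family $C$ of non-zero vectors
whose linear relation $\sum_{u\in C}\lambda_u u=0$ can be written with all
$\lambda_u>0$. It is \emph{large} if it has at least three members.
\end{definition}

We use the following standard forms of the theorems of Carath\'eodory and Farkas
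(cf.~\cite{Ziegler}).
\begin{itemize}
\item[(C1)] A non-zero vector in $\cone U$ is a positive combination of a linearly
independent subset of $U$. Every linear relation with non-negative coefficients
among non-zero vectors is a sum of circuit relations.
\item[(C2)] A finite system $\ip ux\leq\beta_u$ with non-zero normals $u$ is
solvable if, and only if, $\sum\lambda_u\beta_u\geq 0$ for every circuit relation
among its normals. In particular, the normals of a minimal unsolvable system
form a circuit.
\end{itemize}

\begin{definition}[bevelled boxes]\mbox{}\\
A \emph{cut parallelogram} is a two-dimensional intersection of a parallelogram
with a closed half-plane (which may contain it). A \emph{bevelled box} is an
invertible affine image of $Q\times[0,1]^{d-2}$, where $Q$ is a cut parallelogram.
\end{definition}

In suitable coordinates, the normals of a bevelled box are among
$\pm e_1,\dots,\pm e_d$ and $e_1+e_2$. So there are at most $2d+1$ normals and at
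most $d$ circuits of size two. The only possible large circuit is
$\{-e_1,-e_2,e_1+e_2\}$.

\section{Bounded witnesses for bevelled boxes}

Two-pierceability is a finite disjunction of cases, according to which of the two
points is the lower one in each normal direction. We collect a bounded set of
witnesses for each case and take their union. This is the device behind the
disjunction step for graded flatness in~\cite[Proposition~3.7]{MO}. Within one
case, a piercing point is moved to an extremal position, as for boxes and
triangles in~\cite{KatzNielsen,SharirWelzl}.

\begin{proposition}[upper bound]\label{upper}\mbox{}\\
If $K$ is a bevelled box, then $\hh_2(K)\leq(2d+1)(2d+4)$.
\end{proposition}

\begin{proof}
Let $\F$ be any non-empty finite family of polytopes of the form
\[
E=\{x\colon \ip ux\leq\beta_E(u)\text{ for all }u\in N\},
\]
and put $m(u):=\min_{E\in\F}\beta_E(u)$. For a circuit $C\subseteq N$ with
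coefficients $\lambda_u$ and for $u_0\in C$ let
\[
\F_{C,u_0}:=\Bigl\{E\in\F\colon\ \lambda_{u_0}\beta_E(u_0)+
\sum_{u\in C\setminus\{u_0\}}\lambda_u m(u)<0\Bigr\}.
\]
From $\F$ and from each non-empty $\F_{C,u_0}$ select, for every $u\in N$, a member
with minimal $\beta_E(u)$. There are at most $2d+3$ pairs $(C,u_0)$, so at most
$(2d+1)(2d+4)$ sets are selected. Assume that $p$ and $q$ pierce the selected
sets. We show that $\F$ is $2$-pierceable.

Let $S:=\{u\in N\colon\ip up\leq\ip uq\}$. Then $\ip up\leq m(u)$ for $u\in S$.
The set $S$ meets every circuit $\{u,-u\}$. After exchanging $p$ and $q$ if
necessary, it also contains two members of the large circuit, if there is one.
So every circuit has at most one member outside $S$.

Call $E$ \emph{blocked} if $E\in\F_{C,u_0}$ for some $C$ with
$C\setminus S=\{u_0\}$. No member of such a family contains $p$, since otherwise
$0=\sum\lambda_u\ip up<0$. So its selected members contain $q$. By their
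minimality, all its members contain $q$.

It remains to pierce the unblocked sets, if any. Consider the system
\[
\ip ux\leq m(u)\quad(u\in S),\qquad
\ip ux\leq\min_{E\text{ unblocked}}\beta_E(u)\quad(u\in N\setminus S).
\]
The condition in (C2) holds for circuits inside $S$ because of $p$. It holds for
all other circuits by the definition of blocking. So the system has a solution,
and this lies in every unblocked set.
\end{proof}

\section{Sliding translates}

\subsection{Pins, crossings and long obstructions}

\begin{definition}[pins, crossings and rigidity]\mbox{}\\
Let $K_1,\dots,K_n$ be translates of $K$.
\begin{itemize}
\item[--] A \emph{pin} of $K_i$ is its normal at a regular point that lies in no
other $K_j$.
\item[--] Two distinct normals are \emph{linked for $K_i$} if they belong to a
circuit whose remaining members are pins of $K_i$.
\item[--] A \emph{crossing of type $(a,b)$} of $K_i$ and $K_j$ is a regular point
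of both, lying in none of the other translates, at which $K_i$ has normal $a$ and
$K_j$ has normal $b$, with $a,b$ linearly independent.
\item[--] The configuration is \emph{rigid} if the pins of each $K_i$ positively
span $\R^d$ and, up to order, $K_1,\dots,K_n$ is the only covering of
$\bigcup_iK_i$ by $n$ translates of $K$.
\end{itemize}
\end{definition}

\begin{proposition}[sliding criterion]\label{sliding}\mbox{}\\
Let $K_1,\dots,K_n$ be rigid, with $n\geq2$ and indices read modulo $n$. Suppose
that for every $i$ the translates $K_i$ and $K_{i+1}$ have a crossing of type
$(a_i,b_{i+1})$, and that $a_i,b_i$ are linked for $K_i$. Then $h_n(K)=\infty$.
\end{proposition}

\begin{proof}
Fix $h$. We first build an obstruction from linear conditions on displacements
$w_1,\dots,w_n\in\R^d$ of the translates, and then realise it by points.

For each $i$, scale the linking circuit so that $a_i+b_i+\sum_{u\in C_i}u=0$,
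where $C_i$ consists of at most $d-1$ pins. Choose $z_i$ orthogonal to $C_i$ with
$\ip{a_i}{z_i}=1$, so that $\ip{b_i}{z_i}=-1$. The $h+1$ tuples
$(sz_1,\dots,sz_n)$ with $s\in\{0,3,\dots,3h\}$ are called \emph{tests}.
Let $\Pi_i$ be a finite positively spanning set of pins of $K_i$. For every $i$
consider the conditions
\begin{itemize}
\item[(a)] $\ip u{w_i}\geq -R$, for $u\in\Pi_i$;
\item[(b)] $\ip u{w_i}\geq -1/(2d)$, for $u\in C_i$;
\item[(c)] $\ip{a_i}{w_i}\geq k$ \ or \ $\ip{b_{i+1}}{w_{i+1}}\geq 2-k$, for
integers $k$ with $|k|\leq M$.
\end{itemize}
Here $R$ is so large that all tests satisfy (a) strictly. The integer $M$ is so
large that (a) implies $|\ip{a_i}{w_i}|<M$.

These conditions have no common solution. Indeed, given a solution, put
$s_i:=\ip{a_i}{w_i}$. By (b) we have $\ip{b_i}{w_i}\leq\frac12-s_i$. Now (c) for
$k=\lfloor s_i\rfloor+1$ gives $2-k\leq\frac12-s_{i+1}$. Hence
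$s_{i+1}\leq s_i-\frac12$ for all $i$, which is impossible around a cycle.

On the other hand, a test satisfies (a) and (b) strictly. It also satisfies one of
the two inequalities in a condition (c) strictly, unless $k-2\leq s\leq k$. So each
condition rules out at most one test, and any $h$ conditions are strictly
satisfied by a common test.

With each condition we associate a point $y+\delta\xi$, for a small $\delta>0$.
For a condition $\ip u{w_i}\geq\alpha$ from (a) or (b), let $y$ be a point that
exhibits $u$ as a pin of $K_i$, and choose $\xi$ with $\ip u\xi=\alpha$. For a
condition (c), let $y$ be the crossing, and use linear independence to choose
$\xi$ with $\ip{a_i}\xi=k$ and $\ip{b_{i+1}}\xi=2-k$. If $y$ is a regular point of
$K_i$ with normal $u$, then
\begin{align}
y+\delta\xi\in K_i+\delta w\ &\Longrightarrow\ \ip uw\geq\ip u\xi,\label{nec}\\
\ip uw>\ip u\xi\ &\Longrightarrow\ y+\delta\xi\in K_i+\delta w
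\text{ for all small }\delta>0.\label{suf}
\end{align}

Choose $\rho>0$ such that each of the points $y$ has distance greater than $2\rho$
from all $K_j$ that do not contain it. There is a finite set
$Y\subseteq\bigcup_i\inter K_i$ such that every covering of $Y$ by $n$ translates
is, up to order, of the form $K_i+c_i$ with all $|c_i|<\rho$.
Otherwise take offending coverings for an increasing sequence of finite sets with
dense union. Along a subsequence each translation vector converges or tends to
infinity, and the limits of the convergent translates cover $\bigcup_iK_i$.
By rigidity no translate can be spared and the limit is the given configuration,
a contradiction.

Let $X$ consist of $Y$ and the points $y+\delta\xi$, with $\delta$ so small that
all $|\delta\xi|<\rho$. In a covering $(K_i+c_i)_i$ of $X$ as above, $y+\delta\xi$
can only be covered by a translate with $y\in K_i$. By~\eqref{nec} the vectors
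$w_i=c_i/\delta$ would then satisfy all conditions. So $X$ cannot be covered by
$n$ translates.

For small $\delta$, each of the finitely many configurations
$(K_i+\delta sz_i)_i$ given by the tests covers $Y$. By~\eqref{suf} it also covers
every point whose condition the test satisfies strictly. So any $h$ points of
$X$ can be covered.
\end{proof}

\subsection{Pairs of translates}

We now consider configurations $K,K+v$ with $v\neq 0$. A crossing $x$ of type
$(u,u')$ amounts to a chord $[x-v,x]$ of $K$ with regular ends and independent
normals $u$ at $x$ and $u'$ at $x-v$. No supporting hyperplane contains both ends.
Therefore the midpoint of the chord is interior to $K$, and
\[
\ip uv>0>\ip{u'}v.
\]
Statements about $K+v$ follow from those about $K$ by replacing $v$ with $-v$.

\begin{observation}\label{local}
Let $P$ be the intersection of the supporting half-spaces of $K$ at its regular
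points outside $K+v$. If a linear function attains its maximum over $K$ at a point
outside $K+v$, then it has the same maximum over $P$. This applies to
$\ip m\cdot$ whenever $\ip mv<0$.
\end{observation}

Indeed, let $V$ be an open ball around that point which misses $K+v$, and let
$y\in V\setminus K$. The points where the segments from $y$ to $V\cap\inter K$
meet $\partial K$ form a non-empty relatively open subset of $\partial K$. One of
them is regular, and its supporting half-space excludes $y$. So $P\cap V=K\cap V$,
and the claim follows by convexity.

\begin{lemma}\label{rigidpair}
If $K$ and $K+v$ have a crossing, then they form a rigid configuration.
\end{lemma}

\begin{proof}
Let $x$ be a crossing of type $(u,u')$. Shift the chord $[x-v,x]$ by a small vector
on which both $u$ and $u'$ are positive. Its ends leave $K$ while its midpoint
remains interior. So some line through the interior of $K$ meets $K$ in a segment
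$[y,y+\ell v]$ with $0<\ell<1$.

The point $y+\ell v$ is outside $K+v$, and an outer normal $m_0$ at this point has
$\ip{m_0}v>0$. By Observation~\ref{local}, $P$ is bounded in direction $m_0$ and in
all directions $m$ with $\ip mv<0$. These directions positively span $\R^d$. So $P$
is bounded, which means that the pins of $K$ positively span $\R^d$. The same
holds for $K+v$.

Suppose that $K+p$ and $K+q$ cover $K\cup(K+v)$. Taking convex hulls gives
$K+[0,v]\subseteq K+[p,q]$, and comparing support functions gives
$[0,v]\subseteq[p,q]$. So we may assume $p=-\sigma v$ and $q=(1+\tau)v$ with
$\sigma,\tau\geq0$. As $\ell<1$, covering $y+\ell v$ requires $\sigma=0$, and
covering $y+v$ requires $\tau=0$.
\end{proof}

Together with Proposition~\ref{sliding} this gives the following.

\begin{corollary}[two crossings]\label{two}\mbox{}\\
Let $K$ and $K+v$ have crossings of types $(u,u')$ and $(w,w')$. If $u,w$ are
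linked for $K$ and $u',w'$ are linked for $K+v$, then $h_2(K)=\infty$.
\end{corollary}

\section{Reduction to polytopes}

For $u\neq0$ let $O(u)$ be the face of $K$ \emph{opposite} to $u$, that is, the set
where $\ip u\cdot$ attains its minimum over $K$.

\begin{lemma}\label{disjoint}
Let $K$ and $K+v$ have crossings of types $(u,u')$ and $(w,w')$. If
$O(u)\cap O(w)=\emptyset$, then $u,w$ are linked for $K$. If
$O(u')\cap O(w')=\emptyset$, then $u',w'$ are linked for $K+v$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. Let $\alpha$ and $\beta$ be the
minima of $\ip u\cdot$ and $\ip w\cdot$ over $K$. The minimum of $\ip{u+w}\cdot$
over $K$ exceeds $\alpha+\beta$. Since $\ip{u+w}v>0$, so does its minimum over $P$,
by Observation~\ref{local}. Hence the inequalities defining $P$, together with
$\ip ux\leq\alpha$ and $\ip wx\leq\beta$, are unsolvable.

By Lemma~\ref{rigidpair} finitely many of them already define a compact set, so
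there is a finite minimal unsolvable subsystem. It contains both additional
inequalities, because each of them alone can be satisfied in $K$. By (C2) its
normals form the required circuit.
\end{proof}

To find crossings on an arbitrary convex surface we use the theorem of Ewald,
Larman and Rogers~\cite{ELR}: \emph{the directions of the segments contained in
the boundary of a convex body form a null set in the unit sphere.}

\begin{lemma}\label{generic}
Suppose that $K\cap(K+v)$ has interior points and that no segment in $\partial K$
is parallel to $v$. Let $U$ be a neighbourhood of a point
$x\in\partial K\cap\partial(K+v)$. Then for almost all $t$ sufficiently near $1$,
the translates $K$ and $K+tv$ have a crossing in $U$.
\end{lemma}

\begin{proof}
Choose coordinates with $v=e_d$, and write
$K=\{(y,z)\colon y\in\Omega,\ g(y)\leq z\leq f(y)\}$. The function $\varphi:=f-g$ is
concave and takes a value greater than $1$. The segment $[x-v,x]$ passes through
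the interior of $K$. So $x=(y_0,f(y_0))$ with $y_0\in\inter\Omega$ and
$\varphi(y_0)=1$. By concavity, $\varphi$ takes values on both sides of $1$
arbitrarily close to $y_0$.

Near $y_0$ the functions $f$ and $g$ are Lipschitz, and differentiable outside a
null set $Z$. By Fubini's theorem there are segments $I$, arbitrarily close to
$y_0$, which meet $Z$ in a set of length zero and on which $\varphi$ takes values on
both sides of $1$. As $\varphi(I\cap Z)$ is null, almost every $t$ near $1$ equals
$\varphi(y)$ for some $y\in I\setminus Z$. Then $(y,f(y))$ is a regular point of $K$
and of $K+tv$, with normals $(-\nabla f(y),1)$ and $(\nabla g(y),-1)$. These are
independent: $y$ does not maximise $\varphi$, so $\nabla\varphi(y)\neq0$.
\end{proof}

\begin{proposition}[only polytopes]\label{polytope}\mbox{}\\
If $K$ is not a polytope, then $h_2(K)=\infty$.
\end{proposition}

\begin{proof}
Let $0\in\inter K$, and take all normals to be unit vectors. As $N$ is infinite,
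there are regular points $y_k$ with pairwise distinct normals $s_k$. We may assume
that $y_k$ and $s_k$ converge, and that $O(s_k)$ converges in the Hausdorff metric
to a compact convex set $O\subseteq\partial K$. Fix $o\in\relint O$ and points
$o_k\in O(s_k)$ with $o_k\to o$.

Put $v_k:=y_k-y_{k+1}$, so that $v_k\to0$. For large $k$ the normals $s_k,s_{k+1}$
are independent. Then $y_k$ is a crossing of $K$ and $K+v_k$ of type
$(s_k,s_{k+1})$.

For small $v$ let $\Delta_v$ be the radial function of $K$ minus that of $K+v$. It
is jointly continuous in $v$ and the direction, and its zeros correspond to common
boundary points. The function $\Delta_{v_k}$ takes both signs arbitrarily near the
direction of the crossing $y_k$. Moreover, $\ip{s_k}{v_k}>0>\ip{s_{k+1}}{v_k}$
implies
\[
o_k\in K\setminus(K+v_k),\qquad o_{k+1}+v_k\in(K+v_k)\setminus K.
\]
So $\Delta_{v_k}$ also takes both signs in a spherical cap around the direction of
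$o$, whose radius tends to $0$ as $k\to\infty$.

Both sign changes survive a small perturbation of $v_k$. By~\cite{ELR} we can choose
the perturbed vector parallel to no segment in $\partial K$. We obtain two common
boundary points, and apply Lemma~\ref{generic} to both with the same $t$. This
yields vectors $v_k'\to0$ such that $K$ and $K+v_k'$ have
\begin{itemize}
\item[--] a crossing near $y_k$, of some type $(u_k,u_k')$, and
\item[--] a crossing $x_k$, of some type $(w_k,w_k')$, where $x_k\to o$.
\end{itemize}
Here $v_k'$ can be taken as close to $v_k$, and the first crossing as close to
$y_k$, as we wish. Since $y_k$ and $y_{k+1}$ are regular, $u_k$ and $u_k'$ are then
as close to $s_k$ and $s_{k+1}$ as we wish. By upper semicontinuity of $O(\cdot)$ we
may thus assume that $O(u_k)$ and $O(u_k')$ lie in the $1/k$-neighbourhoods of
$O(s_k)$ and $O(s_{k+1})$, respectively.

Suppose that $O(u_k)$ meets $O(w_k)$ for infinitely many $k$. Passing to limits, we
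get a unit vector $w$ such that $\ip w\cdot$ attains its maximum over $K$ at $o$ and
its minimum over $K$ at a point of $O$. As $o\in\relint O$, this function is
constant on $O$. Hence it is constant on $K$, which is absurd. The same argument
applies to $O(u_k')$ and $O(w_k')$, because $w_k'$ is the normal of $K$ at
$x_k-v_k'$, and these points also tend to $o$.

So for large $k$, Lemma~\ref{disjoint} and Corollary~\ref{two} give
$h_2(K)=\infty$.
\end{proof}

\section{Polytopes with a Helly theorem for two points}

In this section $K$ is a polytope with $h_2(K)<\infty$. We write $F_u$ for the facet
with normal $u$. Two normals are \emph{adjacent} if their facets share a face of
dimension $d-2$.

\begin{observation}\label{poly}\mbox{}
\begin{itemize}
\item[(i)] A normal $u$ is a pin of $K$ if $F_u\not\subseteq K+v$, and in particular
if $\ip uv\leq0$. It is a pin of $K+v$ if $F_u+v\not\subseteq K$, and in particular
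if $\ip uv\geq0$.
\item[(ii)] If $u,u'$ are adjacent and $\ip ue>0>\ip{u'}e$, then $K$ and $K+te$ have
a crossing of type $(u,u')$ for all small $t>0$.
\end{itemize}
\end{observation}

For (ii) take the point $r+t\xi$, where $r\in\relint(F_u\cap F_{u'})$,
$\ip u\xi=0$ and $\ip{u'}\xi=\ip{u'}e$.

For $\nu\in N$ let $A(\nu)$ be the set of adjacent normals. Their projections to
$\nu^\perp$ are the facet normals of $F_\nu$. So these projections are non-zero,
have distinct directions, and positively span $\nu^\perp$.

Let $G(\nu)$ be the set of normals of the facets that contain $O(\nu)$. They span
the extreme rays of the normal cone at $O(\nu)$. This cone is pointed, so $G(\nu)$
contains no circuit. It has $-\nu$ in its relative interior, so
\begin{equation}\label{opp}
\nu+\sum_{g\in G(\nu)}\mu_g\,g=0\qquad\text{with all }\mu_g>0.
\end{equation}
By (C1), every $g\in G(\nu)$ therefore lies together with $\nu$ in a circuit
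contained in $G(\nu)\cup\{\nu\}$.

\begin{definition}[paired normals and bases]\mbox{}\\
A normal $\nu$ is \emph{paired} if $-\nu\in N$. It is a \emph{base} if
$\nu\notin\cone(N\setminus\{\nu\})$.
\end{definition}

If $\nu$ is unpaired, then $|G(\nu)|\geq2$, and the projections of $G(\nu)$ to
$\nu^\perp$ are non-zero and have distinct directions. For if two directions
agreed, one of the two normals would be a positive combination of the other and
$-\nu$, and would not span an extreme ray.

\begin{observation}\label{nonbase}
If $\nu$ is not a base, then $\nu\in\cone A(\nu)$.
\end{observation}

Otherwise there is a $z$ with $\ip\nu z>0$ and $\ip uz\leq0$ for all $u\in A(\nu)$.
Let $u\neq\nu$ be any normal and $y\in\relint F_u$. The ray from $y$ in direction
$z$ meets the hyperplane of $F_\nu$ in a point that satisfies the inequalities of
all adjacent facets, and hence lies in $F_\nu$. So $\ip uz\leq0$ for all
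$u\neq\nu$, and $\nu$ is a base.

\subsection{Opposite faces}

The next two lemmas use short vectors $v$ that are almost parallel to a facet.

\begin{lemma}\label{paired}
If $\nu$ is paired, then $\nu$ or $-\nu$ is a base.
\end{lemma}

\begin{proof}
Otherwise Observation~\ref{nonbase} and (C1) give $D\subseteq A(\nu)$ and
$D'\subseteq A(-\nu)$ such that $D\cup\{-\nu\}$ and $D'\cup\{\nu\}$ are circuits.
A generic $e\in\nu^\perp$ takes both signs on $D$ and on $D'$. Pick $u\in D$ and
$w\in D'$ with $\ip ue<0<\ip we$. Perturb $e$ so that also $\ip\nu e>0$, and let
$v=te$ for a small $t>0$.

By Observation~\ref{poly} there are crossings of types $(\nu,u)$ and $(w,-\nu)$.
Since $F_{-\nu}$ misses $K+v$, all members of $D'$ are pins of $K$. Since $F_\nu+v$
misses $K$, all members of $D$ are pins of $K+v$. So $\nu,w$ are linked for $K$,
and $u,-\nu$ are linked for $K+v$. This contradicts Corollary~\ref{two}.
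\end{proof}

\begin{lemma}\label{unpaired}
Let $\nu$ be unpaired, and let the circuit $C\subseteq N$ contain distinct normals
$w\in A(\nu)$ and $g\in G(\nu)$. Then no $e\in\nu^\perp$ is negative on $w$ and $g$
and positive on all members of $C$ outside $A(\nu)\cup G(\nu)\cup\{\nu\}$.

In particular, if $C\subseteq A(\nu)\cup G(\nu)\cup\{\nu\}$, then the projections of
$w$ and $g$ to $\nu^\perp$ have opposite directions.
\end{lemma}

\begin{proof}
Suppose that $e$ exists. By~\eqref{opp} it is positive on some member of $G(\nu)$.
Perturb $e$ so that $\ip\nu e>0$, keeping these strict signs, and let $v=te$ for a
small $t>0$. There is a crossing of type $(\nu,w)$. Since $F_\nu+v$ misses $K$, the
normal $\nu$ and all members of $A(\nu)$ are pins of $K+v$.

Let $o\in\relint O(\nu)$. As $e$ takes both signs on $G(\nu)$, we have $o\notin K+v$
and $o+v\notin K$. So all members of $G(\nu)$ are pins of both translates.

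Near $o$ the polytope $K$ agrees with $o+T$, where
\[
T:=\{\xi\colon\ip u\xi\leq0\text{ for all }u\in G(\nu)\}.
\]
Start at a generic point of the facet of $T$ with normal $g$, and move in direction
$e$. This ray enters the interior of $T$ and leaves it again through the relative
interior of another facet, with normal $g'\in G(\nu)$. Scaling this chord of $T$ by
a factor proportional to $t$ gives a crossing of type $(g',g)$ near $o$.

Now $\nu,g'$ are linked for $K$ by a circuit in $G(\nu)\cup\{\nu\}$. The normals
$w,g$ are linked for $K+v$ by $C$, whose members outside
$A(\nu)\cup G(\nu)\cup\{\nu\}$ are pins by Observation~\ref{poly}(i). This
contradicts Corollary~\ref{two}.
\end{proof}

\subsection{The product structure}

\begin{definition}[bevels]\mbox{}\\
A \emph{bevel} is a circuit $B=\{\nu\}\cup G(\nu)$ of size three, with $\nu$
unpaired, such that the plane $L=\spn B$ satisfies
\begin{itemize}
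\item[(i)] $-\nu\notin\cone(N\setminus L)$;
\item[(ii)] $N\cap L\subseteq\{\pm a,\pm b,c\}$ for some enumeration $a,b,c$ of $B$.
\end{itemize}
\end{definition}

We show in two cases that a bevel exists as soon as some normal is unpaired.

\begin{lemma}\label{caseone}
If $\nu$ is unpaired and not a base, then $\{\nu\}\cup G(\nu)$ is a bevel.
\end{lemma}

\begin{proof}
Put $G:=G(\nu)$. By Observation~\ref{nonbase}, $\nu$ is a positive combination of an
independent set $D\subseteq A(\nu)$. Substituting this into~\eqref{opp} and using
(C1), we find for any $g\in G$ a circuit $C\subseteq D\cup G$ that contains $g$.

Neither $D$ nor $G$ contains a circuit. So $C$ has members $g_0\in G\setminus D$ and
$w_0\in D\setminus G$. By Lemma~\ref{unpaired}, the projection of each member of
$C\cap G$ is opposite to that of $w_0$. Hence $C\cap G=\{g_0\}$, and in the same way
$C\cap D=\{w_0\}$. Thus $C=\{g,-g\}$, which shows $-G\subseteq D$.

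So $G=\{g_1,\dots,g_r\}$ is independent, with $r\geq2$, and we may scale it so that
$\nu=-\sum_ig_i$. The normal $-g_i=\nu+\sum_{j\neq i}g_j$ is not a base. By
Lemma~\ref{paired}, $g_i$ is one. Hence there are vectors $z_i$ with
\begin{equation}\label{dual}
\ip{g_i}{z_i}=-1,\qquad\ip u{z_i}\geq0\quad\text{for }u\in N\setminus\{g_i\}.
\end{equation}
Since $\pm g_j\in N$, we get $\ip{g_j}{z_i}=0$ for $j\neq i$, and so
$\ip\nu{z_i}=1$.

Suppose that $r\geq3$. Call $\max_K\ip u\cdot-\ip ux$ the \emph{slack} of $u$ at $x$.
Moving in direction $-z_i$ raises the slack of $\nu$ and lowers only that of $g_i$.
Let $y\in\relint F_\nu$, and let $\ell_i>0$ be the slack of $g_i$ at $y$. For small
$\varepsilon>0$ put
\[
v:=-\varepsilon z_1-\ell_2z_2+\varepsilon z_3,\qquad
y':=y-(\ell_1-\varepsilon)z_1+\varepsilon z_2-\ell_3z_3.
\]
The slacks of $(g_1,g_2,g_3)$ at the points $y+v$, $y'$ and $y'+v$ are
\[
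(\ell_1-\varepsilon,\,0,\,\ell_3+\varepsilon),\qquad
(\varepsilon,\,\ell_2+\varepsilon,\,0),\qquad
(0,\,\varepsilon,\,\varepsilon).
\]
All other slacks at these three points are positive, since they are positive for
$\varepsilon=0$. So $y+v$ and $y'+v$ are crossings of types $(g_2,\nu)$ and
$(g_1,g_3)$. The vector $v$ is positive on $g_1,g_2$, negative on $g_3,\nu$, and
zero on the other $g_j$. By Observation~\ref{poly}(i), the circuit $G\cup\{\nu\}$
links $g_1,g_2$ for $K$ and $g_3,\nu$ for $K+v$. This contradicts
Corollary~\ref{two}. Hence $r=2$.

Condition~(i) follows from~\eqref{dual} and $\ip{-\nu}{z_1}=-1$. For~(ii), let
$u\in N\cap L$ be different from $\pm g_1,\pm g_2$. By~\eqref{dual} it is a positive
combination of $-g_1$ and $-g_2$. If $u\neq\nu$, it is thus a positive combination
of $\nu$ and some $-g_i$. These two are adjacent, so $u$ would expose the face
$F_\nu\cap F_{-g_i}$, which is not a facet. Hence $u=\nu$.
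\end{proof}

\begin{lemma}\label{casetwo}
If there are unpaired normals and all of them are bases, then there is a bevel.
\end{lemma}

\begin{proof}
Every member $u$ of a large circuit is a base. For unpaired $u$ this is the
assumption. For paired $u$ it follows from Lemma~\ref{paired}, because the circuit
shows that $-u$ is not a base.

We first find a circuit of size three. Let $\nu$ be unpaired and $g\in G(\nu)$. As
the projections of $A(\nu)$ positively span $\nu^\perp$, there is a relation
\[
g+\sum_{u\in D}\lambda_uu=\gamma\nu\qquad\text{with all }\lambda_u>0,
\]
where $D\subseteq A(\nu)$ is non-empty and has independent projections. In
particular $g\notin D$. Since $\nu$ is a base, $\gamma\leq0$. So $D\cup\{g\}$,
together with $\nu$ if $\gamma<0$, is a circuit. Lemma~\ref{unpaired} now gives
$|D|=1$. If we had $\gamma=0$ for every $g$, then $-G(\nu)\subseteq A(\nu)$, and
$\nu$ would not be a base, by~\eqref{opp}. So there is a circuit $B=\{a,b,c\}$,
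which we scale so that $a+b+c=0$.

Let $C\neq B$ be a circuit that meets $B$. It omits a member of $B$. After renaming,
its relation reads $\alpha a+\beta b+\rho=0$, with $\alpha\geq\beta\geq0$,
$\alpha>0$ and $\rho\in\cone(N\setminus B)$. Then $\beta c=(\alpha-\beta)a+\rho$.
As $c$ is a base, $\beta=0$. So $C\cap B=\{a\}$ and $-a\in\cone(N\setminus B)$.
This cone cannot contain the negatives of two members of $B$, since their sum is
the third member, which is a base.

We may therefore assume that $b$ and $c$ lie in no circuit other than $B$. Then $b$
is unpaired and $G(b)=\{a,c\}$. Moreover $-b\notin\cone(N\setminus L)$ for
$L=\spn B$, by (C1). Any further normal in $L$ forms a circuit with one or two
members of $B$, and so must be $-a$. Thus $B=\{b\}\cup G(b)$ is a bevel.
\end{proof}

\begin{lemma}\label{split}
If a bevel spans the plane $L$, then $\R^d=L\oplus\spn(N\setminus L)$.
\end{lemma}

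\begin{proof}
Let $B=\{\nu\}\cup G(\nu)$ be the bevel, and assume $d>2$. The images of
$A':=A(\nu)\setminus L$ positively span $\R^d/L$. We first prove the following.
\begin{itemize}
\item[$(\ast)$] Let $D\subseteq N\setminus L$ have at most one member outside $A'$,
and let its images in $\R^d/L$ form a circuit with coefficients $\lambda_u$. Then
$\sum_{u\in D}\lambda_uu=0$ in $\R^d$.
\end{itemize}
Otherwise $-\sum\lambda_uu$ is a non-zero vector of $L$. It is a positive
combination of a proper subset $S$ of $B$, and $D\cup S$ is a circuit. By
condition~(i) for bevels, $S\neq\{\nu\}$. So we can pick $g\in S\cap G(\nu)$ and
$w\in D\cap A'$.

Two members of a circuit never have the same direction. Hence some $e\in L^\perp$ is
negative on $w$ and positive on the member of $D\setminus A'$, if there is one.
Adding a small vector from $L\cap\nu^\perp$ makes $e$ negative on $g$ as well. This
contradicts Lemma~\ref{unpaired} and proves~$(\ast)$.

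The images of $A'$ satisfy a relation with all coefficients positive. So every
linear relation among them is a difference of two non-negative relations. By (C1)
and $(\ast)$, it holds in $\R^d$. Thus $\spn A'$ is a complement of $L$. The image
of any other $u\in N\setminus L$ forms a circuit with images of members of $A'$, so
$u\in\spn A'$ by~$(\ast)$.
\end{proof}

\begin{proposition}[only bevelled boxes]\label{boxes}\mbox{}\\
A polytope $K$ with $h_2(K)<\infty$ is a bevelled box.
\end{proposition}

\begin{proof}
A polytope whose normals contain no large circuit is a parallelotope. Indeed, every
normal lies in a circuit and hence is paired. Representatives of the pairs are
independent, since a minimal dependent set of them would become a large circuit
after changes of sign.

Suppose that all normals of $K$ are paired. If $u$ belonged to a large circuit $C$,
then $C$ and $-C$ would show that neither $-u$ nor $u$ is a base, contrary to
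Lemma~\ref{paired}. So $K$ is a parallelotope.

Otherwise there is a bevel $B$, by Lemmas~\ref{caseone} and~\ref{casetwo}. Let
$L=\spn B$. By Lemma~\ref{split}, $K$ is affinely a product of a polygon with
normals $N\cap L$ and a polytope with normals $N\setminus L$. The polygon is a cut
parallelogram, by condition~(ii) for bevels.

It remains to exclude a large circuit $C\subseteq N\setminus L$. As $B$ and $C$ lie
in complementary subspaces, we could choose $e$ such that
\begin{itemize}
\item[--] $e$ is positive on two members $u,w$ of $B$ and negative on the third;
\item[--] $e$ is negative on two members $u',w'$ of $C$ and positive on the rest.
\end{itemize}
Normals from different factors of a product are adjacent. So for $v=te$ with small
$t>0$, Observation~\ref{poly} provides crossings of types $(u,u')$ and $(w,w')$,
linked by $B$ and $C$. This contradicts Corollary~\ref{two}.
\end{proof}

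\section{Three or more points}

For $n\geq3$ we obtain rigid configurations by perturbing packings.

\begin{lemma}\label{packing}
Let $K+c_1,\dots,K+c_n$ have pairwise disjoint interiors, and let $\Pi_i$ be a
finite positively spanning set of pins of $K+c_i$. Then every sufficiently close
configuration retains these pins and is rigid.
\end{lemma}

\begin{proof}
The pins are retained because the translates are closed. Suppose that there are
configurations $(K+c_i^k)_i$ with $c_i^k\to c_i$ whose unions have different
coverings $(K+p_i^k)_i$. Along a subsequence each $p_i^k$ converges or tends to
infinity, and the limits of the convergent translates cover $\bigcup_i(K+c_i)$.
Comparing volumes, all $p_i^k$ converge, and their limits $p_i$ satisfy
\[
\sum_i\mathbf 1_{K+p_i}=\sum_i\mathbf 1_{K+c_i}\quad\text{almost everywhere}.
\]
The Fourier transform of $\mathbf 1_K$ is non-zero almost everywhere, so the $p_i$
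are a permutation of the $c_i$. We may assume $p_i=c_i$.

Let the point $y+c_i$ exhibit $u\in\Pi_i$ as a pin. For large $k$, the point
$y+c_i^k$ lies in no $K+p_j^k$ with $j\neq i$. So it lies in $K+p_i^k$, whence
$\ip u{c_i^k-p_i^k}\leq0$. As $\Pi_i$ positively spans, $p_i^k=c_i^k$ for all $i$,
a contradiction.
\end{proof}

\begin{proposition}[three configurations]\label{three}\mbox{}
\begin{itemize}
\item[(i)] $h_3(Q)=\infty$ for every cut parallelogram $Q$ that is not a
parallelogram.
\item[(ii)] $h_3([0,1]^3)=\infty$.
\item[(iii)] $h_4([-1,1]^2)=\infty$.
\end{itemize}
\end{proposition}

Parts (ii) and (iii) are the versions for translates of the negative results on
boxes in~\cite{DG}; we include proofs for completeness.

\begin{proof}
In each case we apply Lemma~\ref{packing} and Proposition~\ref{sliding}.

(i) We may assume $Q=\{(x,y)\in[0,1]^2\colon\lambda x+\mu y\leq1\}$ with
$0<\lambda,\mu\leq1<\lambda+\mu$. The normals $u_1,u_2,u_3$ of the left, bottom and
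slanted edges form a circuit. These edges contain, respectively, the points
\[
p_1=(0,1),\qquad p_2=(0,0),\qquad p_3=(1,y_0),
\]
where $y_0=(1-\lambda)/\mu\in[0,1)$. The translates $Q+p_i$ have disjoint interiors:
$Q+p_3$ is separated from the other two by the line $x=1$, and those two are
separated by the line $y=1$.

All of $u_1,u_2,u_3$ are pins of each translate. Only the two edges that lie on the
separating lines need checking. For the bottom edge of $Q+p_1$ use a point
$(1-\varepsilon,1)$, and for the left edge of $Q+p_3$ use $(1,y_0+\varepsilon)$.

For $\{i,j,k\}=\{1,2,3\}$, the point $p_i+p_j-p_k$ is one of $(-1,1-y_0)$,
$(1,1+y_0)$ and $(1,y_0-1)$, and so lies outside $Q$. This remains true if each
$p_i$ is moved slightly into the relative interior of its edge. Then $p_i+p_{i+1}$
is a crossing of $Q+p_i$ and $Q+p_{i+1}$ of type $(u_{i+1},u_i)$. The two normals
$u_{i+1},u_{i-1}$ of $Q+p_i$ at its crossings are linked through the pin $u_i$.

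(ii) Let $\sigma(x,y,z):=(z,x,y)$. For small $\eta>0$ put
\[
K_1:=[0,1]\times[2\eta-1,2\eta]\times[\eta/2,1+\eta/2],\qquad x_1:=(1,0,\eta),
\]
and let $K_{i+1}:=\sigma K_i$ and $x_{i+1}:=\sigma x_i$. For $\eta=0$ the cubes meet
only along edges, so all normals are pins. For $\eta>0$, the points $x_1$ and
$x_3=(0,\eta,1)$ are regular points of $K_1$ with normals $e_1$ and $-e_1$, while
$x_2=(\eta,1,0)\notin K_1$. By symmetry, $x_i$ is a crossing of $K_i$ and $K_{i+1}$
of type $(e_i,-e_{i+1})$. The normals $e_i,-e_i$ form a circuit and so are linked.

(iii) Take the squares with centres $(\pm(2-\eta),0)$ and $(0,\pm(2-\eta))$, in
cyclic order. For $\eta=0$ they meet only at corners, so all normals are pins. For
small $\eta>0$ the four points $(\pm1,\pm1)$ are crossings of consecutive squares.
Each square has opposite normals at its two crossings.
\end{proof}

\begin{theorem}[classification]\label{main}\mbox{}\\
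Let $d,n\geq2$. The following are equivalent for a convex body $K\subseteq\R^d$:
\begin{itemize}
\item[(i)] $h_n(K)<\infty$;
\item[(ii)] $\hh_n(K)<\infty$;
\item[(iii)] either $n=2$ and $K$ is a bevelled box, or $n=3$, $d=2$ and $K$ is a
parallelogram.
\end{itemize}
\end{theorem}

\begin{proof}
For (iii)$\Rightarrow$(ii) with $n=2$ use Proposition~\ref{upper}. For $n=3$ use the
theorem from~\cite{DG} that a finite family of axis-parallel rectangles is
$3$-pierceable if all its subfamilies of size at most $16$ are. The implication
(ii)$\Rightarrow$(i) is trivial.

Assume (i). By Observation~\ref{mono}, $h_2(K)<\infty$. By
Propositions~\ref{polytope} and~\ref{boxes}, $K$ is affinely equivalent to
$Q\times[0,1]^{d-2}$ for a cut parallelogram $Q$. If $n\geq3$, then
Observation~\ref{mono} and the three parts of Proposition~\ref{three} show in turn
that $Q$ is a parallelogram, that $d=2$, and that $n=3$.
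\end{proof}

The \emph{two-centre radius} of a finite subset of a normed space is the least $r$
such that two balls of radius $r$ cover it.

\begin{corollary}
The following are equivalent for a norm on $\R^d$:
\begin{itemize}
\item[(i)] there is an $h$ such that every finite set has a subset of at most $h$
points with the same two-centre radius;
\item[(ii)] the norm is linearly isometric to the maximum norm.
\end{itemize}
\end{corollary}

\begin{proof}
By scaling, (i) says that $h_2$ is finite for the unit ball, that is, that the unit
ball is a bevelled box. The large circuits of a centrally symmetric polytope come
in pairs $\pm C$, while a bevelled box has at most one. So the centrally symmetric
bevelled boxes are exactly the parallelotopes.
\end{proof}

\section{Conclusion}

Whether the copies of a convex body satisfy a Helly theorem for two points depends
only on its set of normals. The theorem holds exactly when this set has at most one
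large circuit, and that circuit has size three. In that case one of the two
piercing points can be placed optimally in all relevant directions at once. In all
other cases two translates can be made to slide against each other, and
obstructions of every size follow. Translates and homothets therefore behave alike
as far as finiteness is concerned.

The exact Helly numbers of the new positive examples remain to be determined. In
particular, our bound is quadratic in $d$, whereas the value for boxes is linear.

\begin{thebibliography}{99}

\bibitem{BMS}
V.~Boltyanski, H.~Martini and P.~S.~Soltan.
\emph{Excursions into Combinatorial Geometry}. Springer, 1997.

\bibitem{DG}
L.~Danzer and B.~Gr\"unbaum.
Intersection properties of boxes in $\R^d$.
\emph{Combinatorica}, 2(3):237--246, 1982.

\bibitem{Eckhoff}
J.~Eckhoff.
Helly, Radon, and Carath\'eodory type theorems.
In \emph{Handbook of Convex Geometry}, pages 389--448. North-Holland, 1993.

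\bibitem{ELR}
G.~Ewald, D.~G.~Larman and C.~A.~Rogers.
The directions of the line segments and of the $r$-dimensional balls on the
boundary of a convex body in Euclidean space.
\emph{Mathematika}, 17:1--20, 1970.

\bibitem{KN}
M.~Katchalski and D.~Nashtir.
On a conjecture of Danzer and Gr\"unbaum.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 124(10):3213--3218, 1996.

\bibitem{KatzNielsen}
M.~J.~Katz and F.~Nielsen.
On piercing sets of objects.
In \emph{Proc.\ 12th ACM Symposium on Computational Geometry}, pages 113--121, 1996.

\bibitem{MO}
S.~Mei\ss ner and M.~Otto.
A first-order framework for inquisitive modal logic.
\emph{Review of Symbolic Logic}, 15(2):311--333, 2022.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition,
Cambridge University Press, 2014.

\bibitem{SharirWelzl}
M.~Sharir and E.~Welzl.
Rectilinear and polygonal $p$-piercing and $p$-center problems.
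In \emph{Proc.\ 12th ACM Symposium on Computational Geometry}, pages 122--132, 1996.

\bibitem{Ziegler}
G.~M.~Ziegler.
\emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
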